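\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\sn}{\mathbb{S}^{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{The $L_p$ dual Christoffel-Minkowski problem for $1\leq p<q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the $L_p$ dual Christoffel-Minkowski problem in the whole range $1\le p<q$, $1\le k<n$, under the usual convexity condition on the data. For even data there is a smooth, strictly convex solution. Without any symmetry there is a solution whose boundary is smooth and positively curved except possibly at one point, the origin. This exception cannot be removed for any such $p,q,k$: all data invariant under a group $G\subset O(n+1)$ admit positive smooth convex solutions if and only if $G$ fixes no nonzero vector. For the even $L_p$ Christoffel problem we also obtain existence when $0<p<1$.
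\end{abstract}

\maketitle

\section{Introduction}

Given an integer $1\le k\le n$, real numbers $p,q$ and a positive function $f$ on $\sn$, the $L_p$ dual Christoffel-Minkowski problem asks for a convex body in $\R^{n+1}$ whose support function $h$ solves
\begin{equation}\label{PQ}
\sigma_k(\nabla^2h+hI)=fh^{p-1}(h^2+|\nabla h|^2)^{\frac{k+1-q}{2}}\quad\text{on }\sn.
\end{equation}
Here $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues and $\nabla$ is the covariant derivative of the round sphere. We call a solution \emph{regular} if it is smooth and positive and $\nabla^2h+hI>0$.

For $k=n$, \eqref{PQ} is the $L_p$ dual Minkowski problem of Lutwak-Yang-Zhang \cite{LYZ18}; see Huang-Zhao \cite{HZ18} and B\"or\"oczky-Fodor \cite{BF19} for existence results. For $k<n$, ellipticity no longer implies convexity, and the standard assumption on the data is
\begin{equation}\label{f1}
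\nabla^2\big(f^{-\frac1{k+p-1}}\big)+f^{-\frac1{k+p-1}}I\ge0.
\end{equation}

For $p=1$ and $q=k+1$, \eqref{PQ} is the Christoffel-Minkowski problem. Guan-Ma \cite{GM03} introduced \eqref{f1} in this case, together with a full rank theorem. For $q=k+1$ and $p>1$, regular solutions were found by Hu-Ma-Shen \cite{HMS04} when $p>k+1$, and by Guan-Xia \cite{GX18} when $1<p<k+1$ and $f$ is even. Guan-Xia also gave non-even solutions that vanish at a point. Recently Ding-Li-Wu-Ye \cite{DLWY26} proved that for $1<p<q=k+1$ there is a unique weak solution, in the sense of measures, without evenness.

For general $q$ and $k<n$, the case $p\ge q$ was studied by Ding-Li \cite{DL23} and Chen-Tu-Xiang \cite{CTX25}. When $p<q$ the maximum principle does not bound $h$ directly. Cabezas-Moreno and Hu \cite[Theorem 1.1]{CH25} proved that \eqref{PQ} has an even regular solution if
\[
1<p<q\le k+1,\qquad f\text{ is even and satisfies \eqref{f1}}.
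\]
A capillary version, with the same range of exponents, is due to Li-Liu \cite{LL26}. Our first result removes the upper bound on $q$ and includes the endpoint $p=1$.

\begin{theo}\label{Thm1}
Let $1\le k<n$ and $1\le p<q$. If $f\in C^\infty(\sn)$ is positive and even and satisfies \eqref{f1}, then \eqref{PQ} has an even regular solution.
\end{theo}

This is the case $G=\{\pm I\}$ of the next theorem, in which no symmetry is required. We write $Dh=\nabla h+hx$, and $S_k(K,\cdot)$ for the $k$-th area measure of $K$.

\begin{theo}\label{Thm2}
Let $1\le k<n$ and $1\le p<q$. Let $f\in C^\infty(\sn)$ be positive, satisfy \eqref{f1}, and be invariant under a subgroup $G$ of $O(n+1)$, possibly trivial. Then there is a $G$-invariant convex body $K$ containing the origin $o$, with support function $h\in C^1(\sn)$, such that:
\begin{enumerate}
\item[(i)] on $\Omega=\{h>0\}$, the function $h$ is smooth, $\nabla^2h+hI>0$, and \eqref{PQ} holds;
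\item[(ii)] $\partial K\setminus\{o\}$ is a smooth hypersurface of positive curvature, and $Dh$ maps $\Omega$ diffeomorphically onto it;
\item[(iii)] $S_k(K,\sn\setminus\Omega)=0$. In particular, if $p>1$, then $|Dh|^{q-k-1}dS_k(K,\cdot)=fh^{p-1}dx$ as measures on all of $\sn$.
\end{enumerate}
If $G$ fixes no nonzero vector, then $\Omega=\sn$ and $h$ is a regular solution.
\end{theo}

One would like to have a regular solution in every case. This is false for every choice of the exponents, and the condition on $G$ is exactly the right one.

\begin{theo}\label{Thm3}
Let $1\le k<n$, $1\le p<q$ and $e\in\sn$. There is a positive $f\in C^\infty(\sn)$, depending only on $\langle x,e\rangle$ and satisfying \eqref{f1} strictly, for which \eqref{PQ} has no positive $C^2$ solution with $\nabla^2h+hI\ge0$.

Consequently, \eqref{PQ} has a regular solution for every positive smooth $G$-invariant $f$ satisfying \eqref{f1} if and only if $G$ fixes no nonzero vector.
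\end{theo}

For $p<1$ the proof of the full rank theorem breaks down. In the case of the $L_p$ Christoffel problem, a different argument covers all the remaining $p$ with $k+p-1>0$.

\begin{theo}\label{Thm4}
The conclusion of Theorem \ref{Thm1} also holds for $n\geq2$, $k=1$, $q=2$ and $0<p<1$.
\end{theo}

We do not know whether Theorem \ref{Thm1} extends to $1-k<p<1$ for other pairs $(k,q)$.

The proof of Theorem \ref{Thm2} is by approximation, as in Chou-Wang \cite{CW06} and Ding-Li-Wu-Ye \cite{DLWY26}, but with a scale-invariant penalty. Its main tool is a weighted gradient estimate of the kind developed in \cite{GX18,Gu23,HI24,CH25}. We use the test function of \cite{HI24,CH25} with a small exponent $\gamma$. Two second-order terms then contribute at least a multiple of $\sqrt\gamma$, while the unfavourable terms are of order $\gamma$. This is why neither $q\le k+1$ nor $p>1$ is needed. Regularity away from the origin comes from a Pogorelov-type estimate. Finally, we deform $q$ as well as $f$ in the degree argument, so that uniqueness for constant data is needed only for $q$ close to $p$.

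Section \ref{Sec2} fixes notation and recalls standard facts. Theorems \ref{Thm1} and \ref{Thm2} are proved in Section \ref{Sec3}, Theorem \ref{Thm3} in Section \ref{Sec4}, and Theorem \ref{Thm4} in Section \ref{Sec5}.

\section{Preliminaries}\label{Sec2}

\subsection{Basics on convex bodies}
Our reference is Schneider \cite{S14}. A convex body $K\subset\R^{n+1}$ is a compact convex set with interior points. Its support function is $h(x)=\max_{Z\in K}\langle x,Z\rangle$. Where $h$ is smooth we put
\[
b=b[h]=\nabla^2h+hI,\qquad X=Dh=\nabla h+hx,\qquad \rho=|X|.
\]
Then $X(x)$ is the point of $\partial K$ with outer normal $x$, and $\rho\le\max h$. In a local orthonormal frame $\{e_i\}$, the tensor $b_{ij;l}$ is totally symmetric and
\begin{gather}
X_i=\sum_lb_{il}e_l,\qquad X_{ij}=\sum_lb_{ij;l}e_l-b_{ij}x,\qquad b_{11;ii}=b_{ii;11}+b_{11}-b_{ii},\label{id1}\\
(\rho^2/2)_i=\sum_lb_{il}h_l,\qquad(\rho^2/2)_{ii}=\sum_l(b_{ii;l}h_l+b_{il}^2)-hb_{ii}.\label{id2}
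\end{gather}

We normalize the area measures by the local Steiner formula. For a Borel set $E\subset\sn$, the points $Z+sx$, where $0<s\le t$ and $x\in E$ is an outer normal at $Z\in\partial K$, fill a set of volume
\begin{equation}\label{St}
\sum_{j=0}^n\frac{t^{n+1-j}}{n+1-j}S_j(K,E).
\end{equation}
Thus $dS_j=\sigma_j(b)\,dx$ on any open set where $h$ is $C^2$. Moreover $\int x\,dS_j=0$ and $\int h\,dS_n=(n+1)\operatorname{Vol}(K)$. The total mass of $S_j$ is a constant multiple of the $j$-th intrinsic volume, which is monotone under inclusion.

To differentiate extreme eigenvalues we use \cite[Lemma 5]{BCD17}, applied to $b$ or $-b$.

\begin{lem}\label{BCD}
Let $\la_1$ be the smallest (respectively, largest) eigenvalue of $b$, and let a smooth function $\varphi$ touch $\la_1$ from below (respectively, above) at $x_0$. Diagonalize $b(x_0)$ so that $\la_1=\dots=\la_\mu$, where $\mu$ is the multiplicity of $\la_1$. Then at $x_0$ we have $b_{jl;i}=\varphi_i\delta_{jl}$ for $j,l\le\mu$, and
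\[
\varphi_{ii}\le\ (\text{respectively, }\ge)\ \ b_{11;ii}+2\sum_{l>\mu}\frac{b_{1l;i}^2}{\la_1-\la_l}.
\]
\end{lem}

\subsection{$k$-th elementary symmetric function}
We write $\sigma_j(\la|i)$ and $\sigma_j(\la|il)$ for $\sigma_j$ with the indicated variables omitted. For $0\le l<j\le n$, the function $(\sigma_j/\sigma_l)^{1/(j-l)}$ is increasing and concave on positive vectors and on positive definite matrices.

Put $F=\log\sigma_k$, and let $F_i$, $F_{ij}$ be its derivatives with respect to the eigenvalues. If all $\la_i>0$, then
\begin{equation}\label{Fi}
\sum_iF_i\la_i=k,\qquad F_i\la_i\le1,\qquad F_i\ge\frac{k}{n\la_{\max}}.
\end{equation}
The last inequality holds because $F_i$ is smallest, and $F_i\la_i$ is largest, when $\la_i=\la_{\max}$. At a diagonal matrix, the second derivative of $F$ in a symmetric direction $\eta$ is
\begin{equation}\label{F2}
\sum_{i,j}F_{ij}\eta_{ii}\eta_{jj}+\sum_{i\ne j}\frac{F_i-F_j}{\la_i-\la_j}\eta_{ij}^2,
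\end{equation}
where the quotient stands for $-\sigma_{k-2}(\la|ij)/\sigma_k\le0$.

\section{Existence of solutions}\label{Sec3}

In this section $1\le k<n$ and $1\le p<q$. Set $\psi=f^{-1/(k+p-1)}$. For $0\le\ep\le1$ consider
\begin{equation}\label{Pe}
\sigma_k(b)=fh^{p-1}\rho^{k+1-q}\exp\Big(-\frac{\ep\psi\rho}{h}\Big).
\end{equation}
Regular solutions are defined as for \eqref{PQ}. Unless stated otherwise, positive constants $c,C$ depend only on $n,k,p,q$, $\min f$ and $\|f\|_{C^2}$. They are locally uniform in $q>p$ and independent of $\ep$. We write $R=\max h$ and $L=\max|\nabla\log\psi|$.

\begin{lem}\label{Grad}
Let $h$ be a regular solution of \eqref{Pe}. Put $A=k+|k+p-q|$ and $\gamma_0=\big(\frac{k}{2nA}\big)^2$. Then
\begin{equation}\label{grad}
\rho\le\frac{L+1}{\gamma_0}\,h^{\gamma_0}R^{1-\gamma_0}.
\end{equation}
If $\ep>0$, then also
\begin{equation}\label{Har}
R\le C_\ep\min h,
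\end{equation}
where $C_\ep$ depends only on $\ep$, $k$ and upper bounds for $A$, $L$ and $1/\min\psi$.
\end{lem}

\begin{proof}
Let $0<\gamma\le1$, let $x_0$ maximize $\log\rho-\gamma\log h$, and put $s=\rho(x_0)/h(x_0)$. Then
\begin{equation}\label{g0}
\rho\le s\,h^\gamma R^{1-\gamma}\quad\text{on }\sn,
\end{equation}
so we need to bound $s$. Suppose $s>1$, so that $\nabla h(x_0)\ne0$. By \eqref{id2}, $b\nabla h=\gamma\rho^2h^{-1}\nabla h$ at $x_0$. We diagonalize $b(x_0)$ with $e_1=\nabla h/|\nabla h|$ and $\la_1=\gamma\rho^2/h$; the eigenvalues are not ordered here. At $x_0$, \eqref{id2} gives
\begin{equation}\label{g1}
\begin{split}
0&\ge\sum_iF_i(\log\rho-\gamma\log h)_{ii}\\
&=\frac1{\rho^2}\Big(h_1(\log\sigma_k)_1+\sum_iF_i\la_i^2-kh\Big)-\frac{\gamma k}h+\gamma\sum_iF_i+\gamma(1-2\gamma)F_1\frac{h_1^2}{h^2}.
\end{split}
\end{equation}
Put $\tau=h_1^2/\rho^2=1-s^{-2}$ and $\omega=p-1+\ep\psi s\ge0$. Differentiating \eqref{Pe},
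\[
(\log\sigma_k)_1=\big[(1-\gamma)\omega+\gamma(k+p-q)\big]\frac{h_1}h-(k+\omega)(\log\psi)_1.
\]
We insert this in \eqref{g1} and multiply by $h$:
\begin{equation}\label{master}
\begin{split}
0\ge{}&\omega\Big[(1-\gamma)\tau-\frac Ls\Big]+\gamma\tau(k+p-q)-\gamma k-\frac{kL}s-\frac k{s^2}\\
&+\gamma h\sum_iF_i+\frac\gamma{\la_1}\sum_iF_i\la_i^2+(1-2\gamma)\tau F_1\la_1.
\end{split}
\end{equation}

First take $\gamma=\gamma_0\le1/16$, and suppose $s\ge2(L+1)$. Then $\tau\ge3/4$, the square bracket is nonnegative, and $(1-2\gamma)\tau\ge1/4$. With $y=\la_{\max}/\la_1$, \eqref{Fi} and \eqref{master} yield
\[
\gamma A+\frac{k(L+1)}s\ge\frac kn\Big(\gamma y+\frac1{4y}\Big)\ge\frac kn\sqrt\gamma=2\gamma A.
\]
Since $A\geq k$, we have $s\le(L+1)/\gamma_0$ in all cases. This proves \eqref{grad}.

Now let $\ep>0$ and $1/2\le\gamma<1$, and suppose $s\ge4(L+1)/(1-\gamma)$. The square bracket is at least $(1-\gamma)/2$, and the last term of \eqref{master} is at least $-1$. Hence
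\[
\tfrac12\ep s(1-\gamma)\min\psi\le A+k(L+1)+1.
\]
In all cases $s\le C'/(1-\gamma)$, where $C'$ depends on $\ep$ but not on $\gamma$. Put $v=2+\log(R/h)$. At a given point $x$, apply \eqref{g0} with $1-\gamma=1/v(x)$. This gives
\[
|\nabla v|\le\rho/h\le C'v\,(R/h)^{1/v}\le3C'v.
\]
Since $\min v=2$, integration along geodesics gives $v\le2\exp(3\pi C')$, which is \eqref{Har}.
\end{proof}

The gradient estimate prevents collapsing. For even solutions this is \cite[Lemma 3.1]{Gu23}. We need a version without symmetry.

\begin{lem}\label{Bou}
There are $r_0,R_0>0$, independent of $\ep$, such that the body $K$ of any regular solution of \eqref{Pe} satisfies $B_{r_0}(Y)\subset K\subset B_{R_0}(o)$ for some point $Y$.
\end{lem}

\begin{proof}
Choose $X_0\in K$ with $|X_0|=R$, and put $Y=X_0/2$. Let $r$ be the minimum of $h(x)-\langle Y,x\rangle$, attained at $x_1$. Then $B_r(Y)\subset K$ and $X(x_1)=Y+rx_1$. From $h(x_1)\ge\langle X_0,x_1\rangle=2(h(x_1)-r)$ we get $h(x_1)\le2r$. By \eqref{grad},
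\[
R/2-r\le\rho(x_1)\le C r^{\gamma_0}R^{1-\gamma_0}.
\]
Thus $r\ge c_0R$ for a constant $c_0>0$, and it remains to bound $R$ on both sides.

At a maximum point of $h$ we have $\rho=h=R$ and $b\le RI$. So \eqref{Pe} gives $R^{q-p}\ge c$.

The cone with vertex $o$ over $\partial K\cap B_{c_0R/2}(o)$ lies in $B_{c_0R/2}(o)$. Hence
\[
\frac1{n+1}\int_{\{\rho\ge c_0R/2\}}h\det b\,dx\ge\operatorname{Vol}(K)-\operatorname{Vol}(B_{c_0R/2})\ge cR^{n+1}.
\]
So there is a point where $\rho\ge c_0R/2$ and $\det b\ge cR^n$. At this point Maclaurin's inequality and \eqref{Pe} give $cR^k\le\sigma_k(b)\le CR^{k+p-q}$. Therefore $R^{q-p}\le C$.
\end{proof}

The next lemma supplies the starting point of the degree argument.

\begin{lem}\label{Uni}
Fix $\ep\in(0,1]$ and let $f\equiv1$. If $q-p>0$ is sufficiently small, then every regular solution of \eqref{Pe} is constant.
\end{lem}

\begin{proof}
Let $q\le p+1$ and let $h$ be a nonconstant regular solution. By \eqref{Har}, $s=\max(\rho/h)$ satisfies $1<s\le C_\ep$, with $C_\ep$ independent of $q$. We use \eqref{master} with $\gamma=1$ and $L=0$. This inequality is invariant under scaling of $h$, so we may take $h(x_0)=1$, and then $\la_1=s^2$. Multiplying by $s^2$ and using $k=\sum F_i\la_i$, we obtain
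\[
(q-p)(s^2-1)\ge\sum_iF_i(\la_i^2-2\la_i+s^2)-(s^4-s^2)F_1=\sum_{i>1}F_i\big((\la_i-1)^2+s^2-1\big).
\]
For $i>1$ we have $(\la_i-1)^2+s^2\ge\max\{\la_1,\la_i/2\}$. As $n\ge2$, \eqref{Fi} gives
\[
q-p\ge\frac1{s^2}\sum_{i>1}F_i\big((\la_i-1)^2+s^2\big)\ge\frac k{2nC_\ep^2}.\qedhere
\]
\end{proof}

The penalty in \eqref{Pe} is chosen so that \eqref{f1} still implies a full rank theorem. The proof follows the viscosity method of Bryan-Ivaki-Scheuer \cite{BIS23}, which was applied to \eqref{PQ} in \cite{CH25}.

\begin{theo}\label{Rank}
Assume \eqref{f1}. Let $h$ be a positive smooth solution of \eqref{Pe} with $b\ge0$ on a connected open set $U\subset\sn$. If $b>0$ at one point of $U$, then $b>0$ on $U$.
\end{theo}

\begin{proof}
Put $H=-\sigma_k^{-1/k}$ and $t=h/\psi$. The equation reads $H(b)=-\Phi$, where
\[
\Phi=\psi\,\Psi(t,\rho),\qquad\Psi(t,\rho)=t^{-\frac{p-1}k}\rho^{\frac{q-k-1}k}\exp\Big(\frac{\ep\rho}{kt}\Big).
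\]
Note that $\Psi_t\le0\le\Psi_{tt}$. Since $b\ge0$ and $\sigma_k(b)>0$, the matrix $H^{ij}=\partial H/\partial b_{ij}$ is positive definite.

Let $\varphi$ touch the smallest eigenvalue $\la_1$ from below at a point, and use the notation of Lemma \ref{BCD}. In this proof constants may depend on local bounds for $h$, $1/h$ and the derivatives of $h$, but not on $\varphi$. Put $\eta_{ij}=b_{ij;1}$. Lemma \ref{BCD}, \eqref{id1} and $\sum H^{ii}\la_i=\Phi$ give
\begin{equation}\label{r1}
\sum_iH^{ii}\varphi_{ii}\le-(\Phi_{11}+\Phi)+\la_1\sum_iH^{ii}-\ddot H(\eta,\eta)-2\sum_{i,l>\mu}H^{ii}\frac{\eta_{il}^2}{\la_l}.
\end{equation}
For $i\le\mu$ we have $\eta_{ij}=b_{1i;j}=\varphi_j\delta_{1i}$. So $\eta$ differs by $O(|\nabla\varphi|)$ from its block $\hat\eta$ with $i,j>\mu$. The function $M\mapsto H(M^{-1})=-(\sigma_n/\sigma_{n-k})^{1/k}(M)$ is convex on positive definite matrices. Applying this at $M=(b+\delta I)^{-1}$ and letting $\delta\downarrow0$, we get
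\[
\ddot H(\hat\eta,\hat\eta)+2\sum_{i,l>\mu}H^{ii}\frac{\eta_{il}^2}{\la_l}\ge0.
\]
Hence the last two terms of \eqref{r1} add up to at most $C|\nabla\varphi|$.

By \eqref{id2}, both $\rho_1$ and $\rho_{11}$ are $O(\la_1+|\nabla\varphi|)$. Therefore
\[
\Phi_{11}+\Phi=(\Psi-t\Psi_t)(\psi_{11}+\psi)+\psi\Psi_{tt}t_1^2+\Psi_t\la_1+O(\la_1+|\nabla\varphi|).
\]
The first two terms on the right are nonnegative, by \eqref{f1} and the signs of $\Psi_t$ and $\Psi_{tt}$. Thus $\la_1\geq0$ satisfies $\sum H^{ij}\nabla_{ij}\la_1\le C(\la_1+|\nabla\la_1|)$ locally in the viscosity sense. By the strong maximum principle \cite{BD99}, its zero set is open. It is also closed in $U$, so it is empty.
\end{proof}

We turn to second derivatives. Global estimates for convex solutions are known \cite{CTX25,CH25}, but they depend on $\min h$, which may tend to zero with $\ep$. The following local estimate is in the spirit of \cite{GRW15,LRW16}.

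\begin{theo}\label{C2}
For each $\theta>0$ there is $C(\theta)$, independent of $\ep$, such that every regular solution of \eqref{Pe} satisfies $b\le C(\theta)I$ on $\{h\ge\theta\}$.
\end{theo}

The third-order terms are handled by a concavity inequality. Inequalities of this form are known; see Zhang \cite{Zh24}, Lu-Tsai \cite{LT25} and Dong-Xu-Zhang \cite{DXZ26}. We include a short proof of the version we use.

\begin{lem}\label{Conc}
Let $2\le k<n$. There is $\delta=\delta(n,k)\in(0,1)$ such that, if $\la_1\ge\dots\ge\la_n>0$ and $\la_k\le\delta\la_1$, then for all $\xi\in\R^n$,
\[
-\sum_{i,j}F_{ij}\xi_i\xi_j+\Big(\sum_iF_i\xi_i\Big)^2+\frac2{\la_1}\sum_{l>1}F_l\xi_l^2\ge(1+\delta)\frac{F_1\xi_1^2}{\la_1}.
\]
\end{lem}

\begin{proof}
Put $S=\sigma_{k-1}(\la|1)$ and $Q=\sigma_k(\la|1)/S$. Then $F=\log S+\log(\la_1+Q)$ and $F_1=1/(\la_1+Q)$. Let dots denote derivatives in the direction $\xi$, and set $y=F_1(\xi_1+\dot Q)$, so that $\dot S/S=\dot F-y$. Since $Q$ and $S^{1/(k-1)}$ are concave,
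\[
-\ddot F+\dot F^2\ge y^2+\frac{(\dot F-y)^2}{k-1}+\dot F^2\ge\Big(1+\frac1k\Big)y^2\ge\Big(1+\frac1{2k}\Big)F_1^2\xi_1^2-C_kF_1^2\dot Q^2.
\]
Any product of at least $k-1$ of the numbers $\la_2,\dots,\la_n$ has a factor at most $\la_k$. Hence $Q\le n\la_k$, and $\sigma_{k-1}(\la|1l)\le n\la_k\sigma_{k-2}(\la|1l)$ for $l>1$. Since $0\le Q_l\le\sigma_{k-1}(\la|1l)/S\le1$, it follows that $Q_l^2\le n\la_k\sigma_{k-2}(\la|1l)/S\le n\la_kF_l$. Consequently
\[
F_1^2\dot Q^2\le\frac{n^2\delta}{\la_1}\sum_{l>1}F_l\xi_l^2,\qquad F_1\ge\frac1{(1+n\delta)\la_1}.
\]
It suffices to choose $\delta$ with $C_kn^2\delta\le2$ and $(1+\delta)(1+n\delta)\le1+\frac1{2k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C2}]
Constants may now depend on $\theta$. For $k=1$ the claim follows from $b\le\sigma_1(b)I$ and \eqref{Pe}, so let $k\ge2$. Fix $\bar x$ with $h(\bar x)\ge\theta$. With $Y,r_0,R_0$ from Lemma \ref{Bou}, set
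\[
\kappa=\frac\theta{2R_0}\le\frac12,\qquad\ell(x)=\langle2X(\bar x)+\kappa Y,x\rangle,\qquad\Sigma=\{\ell>h\},\qquad\zeta=1-\frac h\ell.
\]
Then $\ell(\bar x)\ge\frac32h(\bar x)$, so $\bar x\in\Sigma$ and $\zeta(\bar x)\ge1/3$. Also $\ell\le(2+\kappa)h-\kappa r_0$ on $\sn$, and therefore
\[
\kappa r_0/2\le h<\ell\le3R_0\quad\text{on }\Sigma.
\]
Using $h=\langle x,X\rangle$ and $\rho=|X|$, write \eqref{Pe} as $F(b)=g(x,X)$. The function $g$ and its derivatives up to order two are bounded at the points $(x,X(x))$, $x\in\Sigma$.

Order the eigenvalues as $\la_1\ge\dots\ge\la_n$. For constants $N,\beta\ge1$ to be chosen, the function
\[
W=\log\la_1+NP+\beta\log\zeta,\qquad P=\frac{\rho^2}2+\frac1\ell,
\]
attains its maximum over $\Sigma$ at some $x_0\in\Sigma$. It is enough to bound $\zeta\la_1$ at $x_0$, since this bounds $W(\bar x)$. As $\la_k^k\le\sigma_k\le C$, we may assume $\la_1\ge1$ and $\la_k\le\delta\la_1$ at $x_0$. Define $\varphi$ by
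\begin{equation}\label{phi}
\log\varphi+NP+\beta\log\zeta\equiv W(x_0).
\end{equation}
Then $\varphi$ touches $\la_1$ from above at $x_0$. We compute at $x_0$, with $b$ diagonal, and put
\[
a_i=\frac{b_{11;i}}{\la_1}=(\log\varphi)_i,\qquad\xi_i=b_{ii;1},\qquad g^i=\langle D_Xg,e_i\rangle,\qquad T=\sum_iF_i(1+\la_i^2).
\]
By \eqref{Fi}, $T\ge k\la_1/n$. By \eqref{id1},
\begin{equation}\label{dg}
(\log\sigma_k)_i=g^i\la_i+O(1),\qquad(\log\sigma_k)_{11}\ge\la_1\sum_ig^ia_i-C\la_1^2.
\end{equation}

Lemma \ref{BCD}, \eqref{id1}, \eqref{F2} and $\la_1\sum F_i\ge k$ give
\begin{align*}
\sum_iF_i\varphi_{ii}&\ge(\log\sigma_k)_{11}-\sum_{i,j}F_{ij}\xi_i\xi_j+2\sum_{l>\mu}\frac{(F_l-F_1)b_{11;l}^2+F_1b_{11;l}^2+F_l\xi_l^2}{\la_1-\la_l}\\
&\ge(\log\sigma_k)_{11}-\sum_{i,j}F_{ij}\xi_i\xi_j+\frac2{\la_1}\sum_{l>1}F_l(b_{11;l}^2+\xi_l^2).
\end{align*}
In the second line we used that $b_{11;l}=b_{1l;1}=0$ and $\xi_l=b_{1l;l}=0$ for $1<l\le\mu$. Lemma \ref{Conc} and \eqref{dg} now imply
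\begin{equation}\label{c1}
\sum_iF_i(\log\varphi)_{ii}\ge\sum_ig^ia_i+\delta\sum_iF_ia_i^2-C\la_1.
\end{equation}

Consider the operator
\[
\cL w=\sum_iF_i\Big(w_{ii}+\frac{2\ell_iw_i}\ell\Big)-\sum_ig^iw_i.
\]
Since $b[\ell]=0$, for $w=u/\ell$ the expression in parentheses equals $(u_{ii}+u)/\ell$. We use this with $u=1$ and $u=h$. Together with \eqref{c1}, the Cauchy-Schwarz inequality, \eqref{id2} and \eqref{dg}, it gives
\[
\cL\log\varphi\ge\frac\delta2\sum_iF_ia_i^2-CT,\qquad\cL P\ge cT-C,\qquad\cL\log\zeta\ge-\frac C\zeta-\sum_iF_i\frac{\zeta_i^2}{\zeta^2}.
\]
By \eqref{phi}, $\beta\zeta_i/\zeta=-a_i-NP_i$, and we have $P_i^2\le C(1+\la_i^2)$. Applying $\cL$ to \eqref{phi}, we find
\[
0\ge\Big(\frac\delta2-\frac2\beta\Big)\sum_iF_ia_i^2+\Big(cN-C-\frac{CN^2}\beta\Big)T-CN-\frac{C\beta}\zeta,
\]
with $c,C$ independent of $N$ and $\beta$. Choose $N$ with $cN\ge C+2$, and then $\beta\ge\max\{4/\delta,CN^2\}$. This bounds $\zeta T$, and hence $\zeta\la_1$, at $x_0$.
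\end{proof}

On $\{h\ge\theta/2\}$ we now have $0<b\le CI$ and $\sigma_k(b)\ge c$. There the concave equation $F(b)=g$ is uniformly elliptic and has a Lipschitz right-hand side. Since $|\nabla h|\le R_0$, this set contains a ball of fixed radius around each point of $\{h\ge\theta\}$. The interior Evans-Krylov and Schauder estimates give, for every $m$,
\begin{equation}\label{high}
|\nabla^mh|\le C(m,\theta)\quad\text{on }\{h\ge\theta\}.
\end{equation}
The constant also depends on higher derivatives of $f$, but not on $\ep$.

\begin{prop}\label{App}
Under the assumptions of Theorem \ref{Thm2}, equation \eqref{Pe} has a $G$-invariant regular solution for every $\ep\in(0,1]$.
\end{prop}

\begin{proof}
Fix $\ep$. Choose $q_0\in(p,p+k)$ so close to $p$ that Lemma \ref{Uni} applies. For $0\le t\le1$ put
\[
q_t=(1-t)q_0+tq,\qquad\psi_t=1-t+t\psi,\qquad f_t=\psi_t^{-(k+p-1)}.
\]
Each $f_t$ is $G$-invariant and satisfies \eqref{f1}. Write the corresponding equation \eqref{Pe} as $T_t(h):=F(b[h])-g_t(x,Dh)=0$.

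By Lemma \ref{Bou}, \eqref{Har} and \eqref{high}, the regular solutions of these equations have a common positive lower bound and are bounded in every $C^m$. A limit of such solutions has $b\ge0$, and $b>0$ at a minimum point of $h$, so it is regular by Theorem \ref{Rank}. Thus they form a compact set. For large $\Lambda$, the $G$-invariant ones lie in
\[
\mathcal O=\{h\in C^{4,\alpha}(\sn):\ h\text{ is $G$-invariant},\ h>\Lambda^{-1},\ b[h]>\Lambda^{-1}I,\ \|h\|_{C^{4,\alpha}}<\Lambda\},
\]
where $\alpha\in(0,1)$ is fixed. Zeros of $T_t$ in $\overline{\mathcal O}$ are smooth by elliptic regularity, so none lies on $\partial\mathcal O$.

We use the degree of Li \cite{Li89}, whose construction restricts to invariant functions. Indeed, the operator $M_h=(\sum F^{ij}(b[h])\nabla_{ij}-1)(\Delta-1)$, with $F^{ij}=\partial F/\partial b_{ij}$, is an isomorphism $C^{4,\alpha}\to C^{\alpha}$ commuting with $G$. The expression $(\Delta-1)T_t(h)-M_hh$ contains at most three derivatives of $h$. So $h\mapsto M_h^{-1}(\Delta-1)T_t(h)$ is a compact perturbation of the identity with the same zeros as $T_t$. Its Leray-Schauder degree on $\mathcal O$ does not depend on $t$.

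By Lemma \ref{Uni}, the only zero of $T_0$ is the constant $h_0$ given by $\binom nkh_0^{q_0-p}=\exp(-\ep)$. The linearization of $T_0$ there is
\[
v\mapsto h_0^{-1}\Big(\frac kn\Delta v+(q_0-p)v\Big).
\]
It is invertible because $0<n(q_0-p)/k<n$. Hence the degree is $\pm1$, and $T_1$ has a zero in $\mathcal O$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm1} and \ref{Thm2}]
Let $h_\ep$ be given by Proposition \ref{App}, with bodies $K_\ep$. By Lemma \ref{Bou} and the Blaschke selection theorem, along a sequence $\ep\to0$ they converge to a $G$-invariant convex body $K\ni o$. Let $h$ be its support function. By \eqref{high}, $h_\ep\to h$ smoothly on compact subsets of $\Omega=\{h>0\}$. So $h$ solves \eqref{PQ} on $\Omega$, with $b\ge0$.

The set $\Omega$ is the union of the open hemispheres $\{\langle x,Z\rangle>0\}$, $Z\in K\setminus\{o\}$. Two such hemispheres meet unless they are opposite, and $K$ is not contained in a line. Hence $\Omega$ is connected. Since
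\[
\int_\Omega h\det b\,dx=(n+1)\operatorname{Vol}(K)>0,
\]
Theorem \ref{Rank} gives $b>0$ on $\Omega$. This proves (i).

Let $x$ be any outer unit normal at a point $Z\in\partial K$. Let $Z_\ep$ be the point of $K_\ep$ nearest to $Z+x$, and let $x_\ep$ be the unit vector pointing from $Z_\ep$ to $Z+x$. Then $Z_\ep=Dh_\ep(x_\ep)$, $Z_\ep\to Z$ and $x_\ep\to x$. From \eqref{grad} we get
\begin{equation}\label{lim}
|Z|\le Ch(x)^{\gamma_0}.
\end{equation}
So if $Z\ne o$, all normals at $Z$ lie in $\Omega$. There is only one, since otherwise $Dh$ would be constant along an arc in $\Omega$, contrary to $b>0$. Thus $Dh:\Omega\to\partial K\setminus\{o\}$ is a bijective immersion. Its inverse is continuous because the normals are unique. This proves (ii).

If $x\notin\Omega$, then by \eqref{lim} the only point of $K$ with normal $x$ is $o$. So every supporting hyperplane meets $K$ in a single point, which means $h\in C^1(\sn)$. Moreover, for $E=\sn\setminus\Omega$ the volume \eqref{St} equals $t^{n+1}|E|/(n+1)$. Hence $S_k(K,E)=0$. Together with (i), this proves (iii).

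Finally, the centroid of $K$ is an interior point fixed by $G$. If $G$ fixes no nonzero vector, this point is $o$, and so $\Omega=\sn$.
\end{proof}

\section{Nonexistence of regular solutions without symmetry}\label{Sec4}

Fix $e\in\sn$ and consider the disjoint caps
\[
U=\{x\in\sn:\langle x,e\rangle\ge1/\sqrt2\},\qquad V=\{x\in\sn:\langle x,e\rangle\le1/2\}.
\]
We show that a positive solution cannot exist if $f$ is too large on $U$. Lemma \ref{Grad} is of no use here, since the constants must not depend on $\nabla f$.

\begin{lem}\label{Obs}
Let $1\le k<n$ and $1\le p<q$. Suppose that $f\ge\Lambda^{-1}$ on $\sn$ and $f\le\Lambda$ on $V$. If \eqref{PQ} has a positive $C^2$ solution with $b\ge0$, then $\min_Uf\le C(n,k,p,q,\Lambda)$.
\end{lem}

\begin{proof}
In this proof constants depend only on $n,k,p,q,\Lambda$. Rescale the solution so that $\max h=1$, and let $K$ be its body. Then $0<h\le\rho\le1$ and, for some $\kappa>0$,
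\begin{equation}\label{kap}
\sigma_k(b)=\kappa fh^{p-1}\rho^{k+1-q}.
\end{equation}

\emph{Step 1: $\kappa\ge c$.} Choose successively $Z_j\in K$ at maximal distance $d_j$ from the linear span of $Z_1,\dots,Z_{j-1}$. Use the orthonormal coordinates obtained from $Z_1,\dots,Z_{n+1}$ by the Gram-Schmidt process. Then
\[
1=d_1\ge\dots\ge d_{n+1}>0,\qquad K\subset\prod_j[-d_j,d_j].
\]
Since $K$ contains the simplex with vertices $o,Z_1,\dots,Z_k$,
\begin{equation}\label{mass}
S:=\int_{\sn}\sigma_k(b)\,dx\ge c\,d_1\cdots d_k.
\end{equation}

Cover $\sn$ by the sets $P_i^\pm=\{\pm x_i=\max_j|x_j|\}$. We claim that if $E\subset P_i^\pm$ is a Borel set with $Dh(E)\subset\prod_j[-t_j,t_j]$, then
\begin{equation}\label{slice}
\int_E\sigma_k(b)\,dx\le C\sum_{|J|=k,\ i\notin J}\ \prod_{j\in J}t_j.
\end{equation}
Let $u(y)$ be the restriction of the $1$-homogeneous function $h$ to the face $\{x_i=\pm1\}$ of the cube $[-1,1]^{n+1}$. At corresponding points, $D^2u=(1+|y|^2)^{-1/2}\,\Pi^{T}b\,\Pi$, where $\Pi$ is the orthogonal projection from $\{x_i=0\}$ to $x^\perp$. The singular values of $\Pi$ lie in $[(n+1)^{-1/2},1]$. So $\sigma_k(b)\le C\sigma_k(D^2u)$, and $\sigma_k(D^2u)$ is the sum of the principal minors indexed by the sets $J$. Fix the variables outside $J$. The minor is then the Jacobian of $y_J\mapsto(u_j)_{j\in J}$. This map is the gradient of a convex function, so it is injective where its Jacobian is positive. On the set corresponding to $E$ it takes values in $\prod_{j\in J}[-t_j,t_j]$. The area formula and Fubini's theorem give \eqref{slice}.

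Taking $t_j=\min\{d_j,\delta\}$ in \eqref{slice} and using \eqref{mass}, we get
\[
\int_{\{\rho<\delta\}}\sigma_k(b)\,dx\le C\delta\,d_2\cdots d_k\le S/6
\]
for a suitable constant $\delta>0$. On the other hand, $\int\langle x,e\rangle\sigma_k(b)\,dx=0$ implies $\int_V\sigma_k(b)\,dx\ge S/3$. On $V\cap\{\rho\ge\delta\}$ we have $\sigma_k(b)\le C\kappa$ by \eqref{kap}. Hence $S\le C\kappa$.

On $P_1^+$ we have $h\ge x_1\ge(n+1)^{-1/2}$, so $\sigma_k(b)\ge c\kappa$ there. Now \eqref{slice} with $E=P_1^+$ and $t_j=d_j$ gives $\kappa\le Cd_2\cdots d_{k+1}$. Altogether,
\[
c\,d_1\cdots d_k\le\kappa\le C\,d_2\cdots d_{k+1}.
\]
Since $d_1=1$, it follows that $d_{k+1}\ge c$, and then that $\kappa\ge c$.

\emph{Step 2: $\kappa\min_Uf\le C$.} Fix $m\ge1$ with $m(q-p)\ge2k+|q-k-1|$, and put $w=h^{1/m}\in(0,1]$. The maximum of $w+4\langle x,e\rangle$ exceeds $4$. So it is attained at a point with $\langle x,e\rangle>3/4$, which lies in $U$. At that point $|\nabla w|\le4$ and $\nabla^2w\le4I$. Therefore
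\[
0\le b\le Chw^{-2}I,\qquad h\le\rho\le Chw^{-1},
\]
and \eqref{kap} gives $\kappa f\le Ch^{q-p}w^{-2k-|q-k-1|}\le C$ there. The two steps prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Let $\vartheta\in C^\infty([-1,1])$ be positive on $[-1,-1/\sqrt2)$ and zero elsewhere. Put
\[
\chi(x)=\int_{\sn}\max\{\langle x,y\rangle,0\}\,\vartheta(\langle y,e\rangle)\,dy.
\]
This is a support function, and on $\sn$ it depends only on $\langle x,e\rangle$. It is smooth on $\sn$, because a rotation of $x$ can be transferred to the smooth factor. It vanishes on $U$ and is positive on $V$.

For $0<t\le1$, the function $f_t=(t+\chi)^{-(k+p-1)}$ satisfies \eqref{f1} strictly. It meets the bounds of Lemma \ref{Obs} with $\Lambda$ independent of $t$, while $\min_Uf_t=t^{-(k+p-1)}\to\infty$ as $t\to0$. So for small $t$ there is no positive convex $C^2$ solution.

If $G$ fixes a unit vector $e$, these functions are $G$-invariant. If $G$ fixes no nonzero vector, Theorem \ref{Thm2} applies. This proves the last assertion.
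\end{proof}

\section{Existence of solutions for $k=1$, $q=2$ and $0<p<1$}\label{Sec5}

In this case \eqref{PQ} reads $\Delta h+nh=\psi^{-p}h^{p-1}$, where $\psi=f^{-1/p}$ is an even support function. We write the right-hand side as a superposition of functions that satisfy \eqref{f1} with $p=1$.

\begin{proof}[Proof of Theorem \ref{Thm4}]
The kernel of $\Delta+n$ consists of linear functions. So $\mathcal G=(\Delta+n)^{-1}$ is a bounded operator on the even continuous functions. If $u$ is a positive smooth even support function, then Theorem \ref{Thm1} with $k=p=1$ and $q=2$ shows that $\mathcal G(1/u)>0$ and $b[\mathcal G(1/u)]>0$. By approximation, $\mathcal G(1/u)$ is a nonnegative even support function for every positive even support function $u$.

Let $h$ be a positive even support function. Euler's beta integral gives
\begin{equation}\label{mix}
\mathcal T(h):=\mathcal G(\psi^{-p}h^{p-1})=\frac{\sin\pi p}\pi\int_0^\infty t^{-p}\,\mathcal G\Big(\frac1{\psi+th}\Big)\,dt,
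\end{equation}
with convergence in $C(\sn)$. Hence $\mathcal T(h)$ is again an even support function.

Let $\mathcal K$ be the set of even support functions of compact convex sets with mean value $1$ on $\sn$. For $h\in\mathcal K$, a farthest point $Z$ of the corresponding set satisfies $|\langle Z,x\rangle|\le h(x)\le|Z|$. So $1\le|Z|\le C(n)$, and $\mathcal K$ is a compact convex subset of $C(\sn)$.

Let $h\in\mathcal K$ be positive. Since $p>0$, the function $|\langle Z,x\rangle|^{p-1}$ is integrable. The mean value $m(h)$ of $\mathcal T(h)$ is $1/n$ times that of $fh^{p-1}$, so $m(h)\le C_1$ with $C_1$ independent of $h$. Also $\mathcal G(1/(\psi+th))\to\mathcal G(1/\psi)>0$ as $t\to0$, uniformly on $\sn$ and in $h\in\mathcal K$. By \eqref{mix}, $\mathcal T(h)\ge c_1>0$ with $c_1$ independent of $h$.

Thus $h\mapsto\mathcal T(h)/m(h)$ maps the nonempty compact convex set $\{h\in\mathcal K:h\ge c_1/C_1\}$ continuously into itself. By Schauder's theorem it has a fixed point $h$. Then $m(h)^{1/(2-p)}h$ solves \eqref{PQ}, and it is smooth by elliptic regularity. In \eqref{mix}, the integral over $1\le t\le2$ has $b>0$, and the remainder is a support function. Therefore $b[h]>0$.
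\end{proof}

\end{document}
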